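\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bF}{\mathbf{F}_*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}

\title{Hyperbolic Sets of the Universal Area-Preserving Map:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_*$ be the Eckmann--Koch--Wittwer fixed point of period doubling renormalization for area-preserving maps. Gaidashev and Johnson proved with a computer that $F_*$ has a bi-infinite heteroclinic tangle, and that the third iterate of every nearby map has a horseshoe of Hausdorff dimension between $0.00013\,e^{-7499}$ and $0.7673$.

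We derive both results by hand from a published enclosure of $F_*$. The orbits come from one fixed point lemma and the signs of an explicit quadratic polynomial at about thirty points. Hyperbolicity and the upper bound on the dimension come from one quadratic form. The bounds improve to
\[
0.28\le \dim_H(\cC_G)\le 0.766 .
\]
\end{abstract}

\section{Introduction}

Period doubling cascades of unimodal maps obey universal scaling laws \cite{Fei,TC}. So do those of area-preserving families, such as the H\'enon family $H_a(x,u)=(1-ax^2-u,\,x)$, but with other constants. The bifurcation parameters converge at the rate $8.721\ldots$, and the orbits shrink in two directions by $\lambda\approx-0.249$ and $\mu\approx0.061$. Collet, Eckmann and Koch \cite{CEK} traced these numbers to a solution of
\begin{equation}\label{ren}
F_*=\Lambda^{-1}\circ F_*\circ F_*\circ\Lambda,\qquad \Lambda(x,u)=(\lambda x,\mu u).
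\end{equation}
Its existence was established with a computer by Eckmann, Koch and Wittwer \cite{EKW1,EKW2}.

Gaidashev and Johnson \cite{GJ} found a heteroclinic tangle for $F_*$, and a horseshoe for the third iterate of all nearby maps. Their proof checks covering relations and cone conditions in interval arithmetic, encloses a stable manifold in more than two thousand boxes, and bounds the thickness of a Cantor set by Duarte's distortion theorem. We know of no other proof.

Here we obtain their two main theorems with arithmetic that can be done on a pocket calculator. The computer enters only through two quoted statements that say nothing about orbits: the existence of $F_*$, and a bound on its distance from an explicit polynomial \cite{Gai}. No result of \cite{GJ} is used.

We treat an orbit as a solution of a three-term recurrence, and look for it in a product of intervals. Pushing against the ends of the intervals is allowed at first, so a solution always exists. A short table then shows that no end is touched. The heteroclinic orbit is found in the same way, with the rescaling $\Lambda$ inserted at one site of the recurrence. It can be made transversal by an argument that needs no estimates.

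Several ingredients are borrowed. The horseshoe and the route of the heteroclinic orbit are those located in \cite{GJ}. That $F_*$ is nearly a H\'enon map was observed in \cite{GK}, and the recurrence was used for computations with $F_*$ in \cite{Joh}. Solving such a recurrence with prescribed symbols is the anti-integrable method of \cite{AA}, applied to the H\'enon map in \cite{SDM}. The growth estimate for the quadratic form is Wojtkowski's \cite{Woj}. Passing from a contact of finite order to a transversal intersection is a known device, see \cite{CR,BW,Ray}.

The paper is organized as follows. Section 2 quotes the two facts about $F_*$, and Section 3 turns them into a quadratic model. The main theorems are stated in Section 4, and the fixed point lemma is proved in Section 5. Sections 6 and 7 construct the horseshoe and bound its dimension. Section 8 constructs the tangle.

\section{Renormalization for area-preserving reversible maps}

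Subscripts on $s$ denote partial derivatives. A real function $s$ with $s_1(x,y)=s_1(y,x)\neq0$ generates the map
\begin{equation}\label{gen}
F:\ (x,-s(y,x))\longmapsto (y,s(x,y)).
\end{equation}
It preserves area, and $T\circ F\circ T=F^{-1}$ for $T(x,u)=(x,-u)$. For $s=\sum c_{ij}(x-\beta)^i(y-\beta)^j$ put $\|s\|_{\beta,\rho}=\sum|c_{ij}|\rho^{i+j}$.

\begin{theorem}[\cite{EKW1,EKW2}]\label{EKW}
There are a polynomial $s_{\rm a}$ and a real analytic function $s^*$ with $\|s^*-s_{\rm a}\|_{0.5,1.6}\le 6\cdot10^{-7}$, with $s^*_1$ symmetric, and with $s^*(1,0)=0$, $s^*_1(1,0)=1$, such that for $|x-0.5|,|y-0.5|<1.6$
\begin{equation}\label{fp}
s^*(\lambda x,\zeta)+s^*(\lambda y,\zeta)=0,\qquad s^*(\zeta,\lambda y)=\mu s^*(x,y).
\end{equation}
Here $\zeta=\zeta(x,y)$ is real analytic and symmetric, $\zeta(1,0)=1$, and
\[
\lambda\in[-0.24888,-0.24887],\qquad \mu\in[0.0611,0.0612].
\]
\end{theorem}

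The map generated by $s^*$ is $F_*$. As in \cite{GJ}, $\bF$ is the set of maps generated by real $s$ with $s_1$ symmetric and $\|s-s_{\rm a}\|_{0.5,1.6}\le6\cdot10^{-7}$.

\begin{theorem}[{\cite[Main Theorem 1, the remark after it, and Section 5]{Gai}}]\label{encl}
Let $s^0=\sum c_{ij}x^iy^j$ be the polynomial of Table~\ref{coef}. Then $\|s^*/s^*(0,0)-s^0\|_{0,1.75}\le0.0037$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|rrrr}
$i$ & $c_{i0}$ & $c_{i1}$ & $c_{i2}$ & $c_{i3}$\\ \hline
0 & $1.00000000$ & $-0.24296237$ & $-0.87764751$ & $-0.00146792$\\
1 & $-1.02761956$ & $0.05873274$ & $-0.00562976$ & $0.00056267$\\
2 & $0.02936637$ & $-0.00593710$ & $0.00091400$ & $-0.00012939$\\
3 & $-0.00187659$ & $0.00060933$ & $-0.00013325$ & $0.00002454$\\
4 & $0.00014067$ & $-0.00006470$ & $0.00001840$ & $-0.00000419$\\
5 & $-0.00001187$ & $0.00000703$ & $-0.00000246$ & $0.00000067$\\
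6 & $0.00000107$ & $-0.00000078$ & $0.00000032$ & $-0.00000010$
\end{tabular}
\caption{The coefficients from \cite{Gai} (arXiv version), rounded to eight places. The bound given there is less than $0.003686$, and rounding adds less than $4\cdot10^{-6}$.}\label{coef}
\end{table}

\begin{remark}
We quote Theorem~\ref{encl} as it is stated in \cite{Gai}. It was computed from a second existence proof \cite{GJ2}, whose fixed point is identified with that of \cite{EKW2} in \cite{Gai,GJM}. The authors of \cite{GJ2} caution that they checked only that the two enclosures are very close, not that the functions are equal. Closeness is what matters below: Theorem~\ref{encl} is used only in Lemma~\ref{model}, which tolerates a further $C^1$ error of $10^{-4}$.
\end{remark}

\section{A quadratic model and the domain of $\bF$}

Multiplying $s$ by a constant only rescales $u$, and affects neither \eqref{fp} nor the statements to be proved. We multiply all generating functions by $-1/(0.974\,s^*(0,0))$. By Theorem~\ref{encl} and $s^*_1(1,0)=1$, this constant lies in $(0.99,1.01)$. Put $\tau=x+y-1$, $J=[-0.65,1.5]$, and
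\begin{gather*}
P(x,y)=\tau-\tau^2/40+0.931y^2-0.8055y,\\
\Omega_1=\{x,y\in[-0.55,1],\ |\tau|\le0.76\},\qquad \Omega_2=\{x,y\in J,\ |\tau|\le1.57\}.
\end{gather*}

\begin{lemma}\label{model}
For every $F\in\bF$ we have $s_1>0$ on $J^2$ and $|s-P|\le0.0135$ on $\Omega_2$. On $\Omega_1$,
\[
|s-P|\le0.004,\qquad |s_1-(1-\tau/20)|\le0.007,\qquad |s_2-s_1-(1.862y-0.8055)|\le0.006 .
\]
\end{lemma}

\begin{proof}
Let $r_0=s^*/s^*(0,0)-s^0$, so that $r_0(0,0)=0$. Subtract $s^0(x+y,0)$ from $s^0(x,y)$, and let $r_3$ collect the monomials of the difference that contain both variables. Expanding gives
\[
-0.974\,(s^*-P)=r_0+r_1(\tau)+r_2(y)+r_3(x,y),
\]
where
\begin{align*}
10^6r_1&=0.09-6.84\tau+127.97\tau^2-1411.21\tau^3+97.37\tau^4-5.45\tau^5+1.07\tau^6,\\
10^6r_2&=100.19y-219.88y^2+408.67y^3-140.67y^4+11.87y^5-1.07y^6,\\
10^6r_3&=-307.33x^2y+0.01xy^2+46.65x^3y+69.98x^2y^2-0.01xy^3\\
&\qquad-5.35x^4y-14.55x^3y^2-10.69x^2y^3+59.35xy^4+\cdots .
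\end{align*}
The omitted coefficients, of degrees $6,7,8,9$, have absolute sums at most $28.6,\ 7.5,\ 1,\ 0.1$.

We bound $r_0$, $r_1$, $r_3$ monomial by monomial, using $k/1.75^k<0.654$ for the derivatives of $r_0$. For the polynomial $r_2$ we use that $0<r_2'$ on $J$ and $r_2'<0.001$ on $[-0.55,1]$. In units of $10^{-5}$ the bounds are
\begin{center}\small
\begin{tabular}{l|rrrr|r}
 & $r_0$ & $r_1$ & $r_2$ & $r_3$ & sum$/0.974$\\ \hline
value on $\Omega_2$ & 318 & 645 & 45 & 280 & 1323\\
value on $\Omega_1$ & 212 & 74 & 30 & 56 & 382\\
$\partial_x$ on $\Omega_1$ & 242 & 283 & 0 & 124 & 667\\
$\partial_y-\partial_x$ on $\Omega_1$ & 242 & 0 & 100 & 208 & 565
\end{tabular}
\end{center}
On $J^2$ the same terms contribute less than $0.05$ to $s^*_1$, while $P_1\ge0.9$. All the claims therefore survive a change of $10^{-4}$ in the function and its first derivatives on $J^2$. Passing from $s^*$ to $s$ changes them by less than $10^{-5}$.
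\end{proof}

Thus \eqref{gen} is a diffeomorphism on the open set
\[
\cD=\{(x,-s(y,x)):\ x,y\in\operatorname{int}J\},
\]
which is part of the domain considered in \cite{GJ}. Its orbits $(x_n,u_n)$ correspond to the solutions in $\operatorname{int}J$ of
\begin{equation}\label{rec}
\Psi_n:=s(x_{n-1},x_n)+s(x_{n+1},x_n)=0,\qquad u_n=s(x_{n-1},x_n).
\end{equation}
The model for $\Psi_n$ is $\Phi(x_{n-1},x_n,x_{n+1})$, where
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(a,b,c)=P(a,b)+P(c,b)=a+c-f(b)-\frac{(a+b-1)^2+(b+c-1)^2}{40},\\
f(b)=2-0.389b-1.862b^2 .
\end{gathered}
\end{equation}
On $J^3$, $\Phi$ increases with $a$ and with $c$. It increases with $|b|$ on each of the ranges $b\ge0$ and $b\le-0.2$.

\paragraph{Continuation of $F_*$.}
For $a,c\in\lambda J$ we have $\Phi(a,0.5,c)<-1$ and $\Phi(a,1.3,c)>0.8$. So on $J^2$ the function $\zeta$ omits the values $0.5$ and $1.3$, and hence stays between them. Also $\lambda J\subset\operatorname{int}J$. Now \eqref{fp} says that $\Lambda^{-1}F_*^2\Lambda$ is defined on $\cD$ and equals $F_*$ there. Consequently each of the maps $\Lambda^{-k}F_*^{2^k}\Lambda^k$, $k\ge0$, extends the previous one. As in \cite{GJ}, we keep the name $F_*$ for the continuation so obtained. It is reversible, and satisfies \eqref{ren} wherever either side is defined. Since $s^*(1,0)=0$, the set $\cD$ contains the origin.

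\paragraph{Differences of orbits.}
Take two orbit segments whose pairs $(x_n,x_{n+1})$ lie in the convex set $\Omega_1$. Let $(\xi_n,\eta_n)$ be their difference, $\bar x_n$ the average of their first coordinates, and $\bar\tau_n=\bar x_n+\bar x_{n+1}-1$. Integrate the derivative of $s$ along straight lines and use the symmetry of $s_1$. This gives
\begin{equation}\label{lin}
-\eta_n=\alpha_n\xi_{n+1}+(\alpha_n+v_n^+)\xi_n,\qquad
\eta_{n+1}=\alpha_n\xi_n+(\alpha_n+v_{n+1}^-)\xi_{n+1},
\end{equation}
where, by Lemma~\ref{model},
\begin{equation}\label{av}
|\alpha_n-(1-\bar\tau_n/20)|\le0.007,\qquad |v_n^\pm-(1.862\bar x_n-0.8055)|\le0.006 .
\end{equation}
In particular,
\begin{equation}\label{jac}
\alpha_{n-1}\xi_{n-1}+\beta_n\xi_n+\alpha_n\xi_{n+1}=0,\qquad \beta_n=\alpha_{n-1}+\alpha_n+v_n^-+v_n^+ .
\end{equation}
Tangent vectors along a single orbit satisfy the same relations, with $\bar x=x$.

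\begin{lemma}\label{fix}
Every $F\in\bF$ has a hyperbolic fixed point $p_0=(p,0)$ with $0.57<p<0.585$ and negative eigenvalues. Forward or backward orbits with all $x_n\in[0.31,0.83]$ converge to $p_0$, at a uniform exponential rate.
\end{lemma}

\begin{proof}
We have $P(0.57,0.57)<-0.01$ and $P(0.585,0.585)>0.01$, so $s(p,p)=0$ for some $p$ in between. Compare a half-orbit as in the statement with the constant orbit. Then $\bar x_n\ge0.44$, so $v_n^\pm>0.007$. By \eqref{jac}, $|\xi_n|\le\theta\max(|\xi_{n-1}|,|\xi_{n+1}|)$ for a fixed $\theta<1$. Iterating this for the bounded sequence $\xi$ gives the convergence. The trace of $DF(p_0)$ is $-\beta_0/\alpha_0<-2$.
\end{proof}

\section{Statement of the main results}

Put $z_k=\Lambda^k(p_0)$ for $k\in\Z$. By \eqref{ren}, $z_k$ is a hyperbolic fixed point of $F_*$ if $k\le0$, and of $F_*^{2^k}$ if $k>0$.

\begin{mainthm}\label{M1}
The following hold for $F_*$.
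\begin{itemize}
\item[1)] The fixed point $p_0$ has a transversal homoclinic point.
\item[2)] For each $k\in\Z$ there are transversal heteroclinic orbits from $z_k$ to $z_{k+1}$ and from $z_{k+1}$ to $z_k$. They are orbits of $F_*$ if $k<0$, and of $F_*^{2^{k+1}}$ if $k\ge0$.
\item[3)] Let $N,M\in\N$, and let $U_k$ be disjoint neighbourhoods of $z_k$, $-N\le k\le M$. For some $n$, $F_*^n$ has a compact invariant set $\cZ\subset\bigcup U_k$ on which the itinerary conjugates it to the topological Markov chain on $\{-N,\dots,M\}$ with $A_{jk}=1$ exactly when $|j-k|\le1$.
\item[4)] For any $R>\varepsilon>0$ there are $q\in\cD$ and $n,m\in\N$ with $|F_*^n(q)|>R$ and $|F_*^m(q)|<\varepsilon$ (unbounded and oscillating orbits, in the sense of \cite{GJ}).
\end{itemize}
\end{mainthm}

\begin{mainthm}\label{M2}
For every $F\in\bF$, the map $G=F^3$ has a locally maximal hyperbolic set $\cC_G$, whose $F$-orbits stay in $\cD$, on which $G$ is conjugate to the shift on $\{0,1\}^{\Z}$. Moreover,
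\[
0.28\le\dim_H(\cC_G)\le0.766 .
\]
\end{mainthm}

These statements contain the two main theorems of \cite{GJ}.

\section{Topological tools}

\begin{lemma}\label{box}
Let $I_n$ be countably many compact intervals, and let $g_n$ be continuous real functions on $\prod I_n$. There is a point $x\in\prod I_n$ such that, for all $n$,
\[
g_n(x)>0\ \Rightarrow\ x_n=\min I_n,\qquad g_n(x)<0\ \Rightarrow\ x_n=\max I_n .
\]
\end{lemma}

\begin{proof}
Send $x$ to the sequence whose $n$-th term is the point of $I_n$ nearest to $x_n-g_n(x)$. This is a continuous self-map of a compact convex set. By the Schauder--Tychonoff theorem it has a fixed point.
\end{proof}

We call such an $x$ a \emph{constrained solution}. If no $x_n$ is an endpoint of $I_n$, then all $g_n$ vanish at $x$. Conversely, any common zero of the $g_n$ is a constrained solution.

Endpoints will be excluded by the following rule.

\begin{lemma}\label{rule}
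Let $x$ be a constrained solution. Suppose that at the site $n$ we have $g_n=\operatorname{sign}(x_n)\Psi_n$ and $|\Psi_n-\Phi(x_{n-1},x_n,x_{n+1})|\le\epsilon$. Let $(a,b,c)\in J^3$, where $b$ and $I_n$ both lie in $(0,1.5]$ or both in $[-0.65,-0.2]$.
\begin{itemize}
\item[$(-)$] If $\Phi(a,b,c)<-\epsilon$, $|b|<\max|I_n|$, and the two neighbours of $x_n$, in some order, are $\le a$ and $\le c$, then $|x_n|>|b|$.
\item[$(+)$] If $\Phi(a,b,c)>\epsilon$, $|b|>\min|I_n|$, and the two neighbours of $x_n$, in some order, are $\ge a$ and $\ge c$, then $|x_n|<|b|$.
\end{itemize}
\end{lemma}

\begin{proof}
In case $(-)$, $|x_n|\le|b|$ would give $\Psi_n<0$ by the monotonicity of $\Phi$. This forces $|x_n|=\max|I_n|>|b|$, a contradiction. Case $(+)$ is the same.
\end{proof}

\section{A horseshoe for the third iterate}

Fix $F\in\bF$. Given $\omega\in\{0,1\}^{\Z}$, put $I_{3k}=K_{\omega_k}$ and $I_{3k\pm1}=L_{\omega_k\omega_{k\pm1}}$, where
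\begin{align*}
K_0&=[0.515,\,0.823], & L_{00}&=[0.47,\,0.645], & L_{01}&=[0.215,\,0.48],\\
K_1&=[-0.55,\,-0.315], & L_{11}&=[0.8,\,0.88], & L_{10}&=[0.89,\,1].
\end{align*}
The product $\prod I_n$ is the \emph{box of $\omega$}. A segment $(x_{3k},\dots,x_{3k+3})$ has \emph{type} $ij=\omega_k\omega_{k+1}$, and lies in $K_i\times L_{ij}\times L_{ji}\times K_j$. All adjacent pairs lie in $\Omega_1$, so Lemma~\ref{rule} applies with $\epsilon=0.008$.

\begin{lemma}\label{exist}
Every box contains a solution of \eqref{rec}. For each such solution no $x_n$ is an endpoint of $I_n$, and the two ends of a segment of type $11$ are less than $-0.38$.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|r|l}
 & $(a,b,c)$ & $\Phi(a,b,c)$ & conclusion\\ \hline
1 & $(0.645,\ 0.515,\ 0.645)$ & $-0.0171$ & a term in $K_0$ is $>0.515$\\
2 & $(0.215,\ 0.823,\ 0.215)$ & $0.0113$ & a term in $K_0$ is $<0.823$\\
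3 & $(0.47,\ 0.75,\ 0.215)$ & $0.0229$ & a term in $K_0$ next to $L_{00}$ is $<0.75$\\
4 & $(0.75,\ 0.47,\ 0.645)$ & $-0.0124$ & a term in $L_{00}$ is $>0.47$\\
5 & $(0.515,\ 0.645,\ 0.47)$ & $0.0096$ & a term in $L_{00}$ is $<0.645$\\
6 & $(0.823,\ 0.215,\ 1)$ & $-0.0085$ & a term in $L_{01}$ is $>0.215$\\
7 & $(0.515,\ 0.48,\ 0.89)$ & $0.0173$ & a term in $L_{01}$ is $<0.48$\\
8 & $(-0.315,\ 0.89,\ 0.48)$ & $-0.0218$ & a term in $L_{10}$ is $>0.89$\\
9 & $(0.88,\ -0.38,\ 1)$ & $-0.0088$ & a term in $K_1$ next to $L_{11}$ is $<-0.38$\\
10 & $(-0.38,\ 0.8,\ 0.88)$ & $-0.0171$ & a term in $L_{11}$ is $>0.8$\\
11 & $(-0.55,\ 0.88,\ 0.8)$ & $0.0115$ & a term in $L_{11}$ is $<0.88$\\ \hline
12 & $(-0.315,\ 0.966,\ 0.215)$ & $0.0094$ & \\
13 & $(0.966,\ -0.315,\ 0.966)$ & $-0.0119$ & a term in $K_1$ is $<-0.315$\\ \hline
14 & $(-0.55,\ 0.85,\ 0.88)$ & $-0.0196$ & \\
15 & $(0.85,\ -0.55,\ 0.85)$ & $0.0248$ & a term in $K_1$ is $>-0.55$\\ \hline
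16 & $(-0.45,\ 1,\ 0.215)$ & $0.0098$ & \\
17 & $(-0.45,\ 0.823,\ 0.88)$ & $-0.0108$ & \\
18 & $(0.823,\ -0.45,\ 1)$ & $0.0101$ & a term in $L_{10}$ is $<1$
\end{tabular}
\caption{Values of \eqref{Phi} for the horseshoe. All exceed $0.008$ in modulus.}\label{T1}
\end{table}

\begin{proof}
By Lemma~\ref{box}, it suffices to prove the second sentence for every constrained solution with $g_n=\operatorname{sign}(x_n)\Psi_n$. Rows 1--11 of Table~\ref{T1}, read in order, are direct applications of Lemma~\ref{rule}. Three endpoints remain.

Suppose a term in $K_1$ equals $-0.315$. Both its neighbours are $<0.966$, by row 12 in $L_{10}$ and trivially in $L_{11}$. Row 13 gives a contradiction.

Suppose a term in $K_1$ equals $-0.55$. Both its neighbours are $>0.85$, by row 14 in $L_{11}$ and trivially in $L_{10}$. Row 15 gives a contradiction.

Suppose a term in $L_{10}$ equals $1$. By row 16, its neighbour $t\in K_1$ is $<-0.45$. The other neighbour of $t$ is then $>0.823$, by row 17 in $L_{11}$ and trivially in $L_{10}$. Row 18 gives $t>-0.45$, a contradiction.
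\end{proof}

We now estimate the expansion along a segment. Let $(\xi_n,\eta_n)$, $0\le n\le3$, be the difference of two segments of the same type $ij$ of such solutions, or a tangent vector along one. Put
\[
\beta_0^+=\alpha_0+v_0^+,\qquad \beta_3^-=\alpha_2+v_3^-,\qquad \Delta=\beta_1\beta_2-\alpha_1^2,\qquad \Pi=\alpha_0\alpha_1\alpha_2,
\]
\[
\kappa=\frac{\beta_0^+\Delta-\alpha_0^2\beta_2}{\Pi},\qquad \kappa'=\frac{\beta_3^-\Delta-\alpha_2^2\beta_1}{\Pi}.
\]
Reversing a segment turns type $ij$ into $ji$, and exchanges $\kappa$ and $\kappa'$.

\begin{lemma}\label{kappa}
We have $\Delta>3$, and
\[
\text{type }00:\ \kappa,\kappa'\ge3.05;\qquad
\text{type }01:\ \kappa\ge2.1,\ \kappa'\le-2.2;\qquad
\text{type }11:\ \kappa,\kappa'\le-7.55 .
\]
\end{lemma}

\begin{proof}
Consider first the types $00$ and $01$. By \eqref{rec} and \eqref{Phi}, a segment satisfies
\begin{equation}\label{chord}
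x_0+x_2\ge f(x_1)-0.008,
\end{equation}
and $f$ is concave. Checking at $x_1=0.215$ and $x_1=0.645$ gives $x_0+2x_1+x_2\ge2.25$, and so $\bar\tau_0+\bar\tau_1\ge0.25$. Also $\bar\tau_2\ge-0.66$, and $\bar\tau_n\le0.48$ for $n=0,1,2$. By \eqref{av},
\[
\alpha_n\ge a:=0.969,\qquad \Pi\le1.00075^2\cdot1.04<1.042 .
\]

The number $\kappa\Pi$ is the determinant, and $\Delta$ the lower right minor, of the matrix of the quadratic form
\[
\alpha_0(e_0+e_1)^2+\alpha_1(e_1+e_2)^2+\alpha_2e_2^2+v_0^+e_0^2+(v_1^-+v_1^+)e_1^2+(v_2^-+v_2^+)e_2^2 .
\]
In the order of quadratic forms, this matrix is at least $M(\bar x_0,\bar x_1,\bar x_2)$, where
\[
M(x_0,x_1,x_2)=\begin{pmatrix}\ell(x_0)&a&0\\ a&2\ell(x_1)&a\\ 0&a&2\ell(x_2)\end{pmatrix},\qquad \ell(x)=1.862x+0.1575 .
\]
The matrix $M$ is affine and increasing in each variable. It is positive definite at the following five points.
\begin{center}\small
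\begin{tabular}{c|l|cc}
type & $(x_0,x_1,x_2)$ & minor $\ge$ & $\det M\ge$\\ \hline
 & $(0.92,\ 0.47,\ 0.47)$ & 3.32 & 4.28\\
$00$ & $(0.515,\ 0.635,\ 0.47)$ & 4.59 & 3.19\\
 & $(0.515,\ 0.47,\ 0.88)$ & 6.47 & 3.86\\ \hline
$01$ & $(0.822,\ 0.215,\ 0.999)$ & 3.56 & 2.22\\
 & $(0.515,\ 0.41,\ 0.696)$ & 4.41 & 2.19
\end{tabular}
\end{center}
We claim that $(x_0,x_1,x_2)$ is coordinatewise at least some convex combination of the points listed for its type. For type $00$, \eqref{chord} and concavity give
\[
(x_0-0.515)+2.47(x_1-0.47)+(x_2-0.47)\ge0.412
\]
with three nonnegative terms, which proves the claim. For type $01$ with $x_1\le0.41$, \eqref{chord} gives $x_0\ge f(x_1)-1.008$ and $x_2\ge f(x_1)-0.831$. By concavity, the combination with the same $x_1$ will do. If $x_1\ge0.41$, the last point will do.

The claim passes to the average $\bar x$. On positive definite matrices the determinant is increasing and log-concave. Hence $\kappa\ge3.19/1.042$ and $\Delta\ge3.32$ for type $00$, and $\kappa\ge2.19/1.042$ and $\Delta\ge3.56$ for type $01$. For type $00$, reversal gives the same bound on $\kappa'$.

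For type $01$, \eqref{av} also gives $1\le\alpha_2\le1.04$, $\beta_3^-\le-0.34$ and $\beta_1\ge2\ell(0.215)>1.11$. Therefore
\[
-\kappa'\ge(0.34\cdot3.56+1.11)/1.042>2.2 .
\]

For type $11$ we have $\bar x_0,\bar x_3\in[-0.55,-0.38]$ and $\bar x_1,\bar x_2\in[0.8,0.88]$. Thus $\alpha_0,\alpha_2\in[1.018,1.0445]$ and $\alpha_1\in[0.955,0.977]$. It follows that $\beta_0^+\le-0.46$, $\beta_1,\beta_2\ge3.329$, $\Delta\ge10.1$ and $\Pi\le1.066$. Therefore
\[
-\kappa\ge(0.46\cdot10.1+1.036\cdot3.329)/1.066>7.55,
\]
and likewise for $\kappa'$.
\end{proof}

Put $Q=(-1)^i\xi_0\eta_0$ and $Q'=(-1)^j\xi_3\eta_3$, and let
\[
\Theta_{00}=5.9,\qquad \Theta_{01}=\Theta_{10}=4.5,\qquad \Theta_{11}=15 .
\]

\begin{lemma}\label{form}
If $Q\ge0$, then $Q'\ge\Theta_{ij}^2Q$. If $Q\le0$, then $Q'\ge\Theta_{ij}^{-2}Q$. In all cases $Q'-Q\ge c(\xi_0^2+\eta_0^2)$, with a uniform $c>0$.
\end{lemma}

\begin{proof}
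Let $B=\Pi/\Delta>0$. Eliminating $\xi_1,\xi_2$ from \eqref{lin} and \eqref{jac} gives
\[
-\eta_0=B(\kappa\xi_0+\xi_3),\qquad \eta_3=B(\xi_0+\kappa'\xi_3).
\]
Put $h=|\kappa\kappa'|$ and $h'=|\kappa\kappa'-1|$. The signs of $\kappa$, $\kappa'$ and $\kappa\kappa'-1$ are $(-1)^i$, $(-1)^j$ and $(-1)^{i+j}$. Solving for $\xi_3,\eta_3$ and multiplying, we get
\[
Q'=(h+h')Q+B|\kappa|h'\xi_0^2+B^{-1}|\kappa'|\eta_0^2\ \ge\ (h+h')Q+2\sqrt{hh'}\,|Q| .
\]
Since $|h-h'|=1$, the right side equals $(\sqrt h+\sqrt{h'})^{\pm2}Q$ when $\pm Q\ge0$. Lemma~\ref{kappa} gives $\sqrt h+\sqrt{h'}\ge\Theta_{ij}$. Finally, $h+h'-1=2\min(h,h')<2\sqrt{hh'}$, so $Q'-Q$ is positive definite. This is uniform because the coefficients range over a compact set.
\end{proof}

For a finite word $w$, let $\Theta(w)$ be the product of $\Theta_{ij}$ over its consecutive pairs $ij$. From now on $C$ denotes various constants.

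\begin{theorem}\label{horse}
The box of $\omega$ contains exactly one solution of \eqref{rec}; let $\pi(\omega)=(x_0,u_0)$. If $\omega$ and $\omega'$ agree on $[-m,n]$, where $m,n\ge1$, then
\begin{equation}\label{holder}
|\pi(\omega)-\pi(\omega')|\le C\,\Theta(\omega_{-m}\dots\omega_0)^{-1}+C\,\Theta(\omega_0\dots\omega_n)^{-1}.
\end{equation}
The image $\cC_G$ of $\pi$ is a locally maximal hyperbolic set for $G$, and $\pi$ conjugates the shift to $G|_{\cC_G}$.
\end{theorem}

\begin{proof}
Take any solutions in the boxes of $\omega$ and $\omega'$. For their difference, the numbers $Q_k=(-1)^{\omega_k}\xi_{3k}\eta_{3k}$ are bounded. Lemma~\ref{form}, applied forwards from $Q_1$ and backwards from $Q_0$, gives
\[
Q_1\le C\,\Theta(\omega_1\dots\omega_n)^{-2},\qquad Q_0\ge-C\,\Theta(\omega_{-m}\dots\omega_0)^{-2}.
\]
Since $c(\xi_0^2+\eta_0^2)\le Q_1-Q_0$, we obtain \eqref{holder}, and with it uniqueness and continuity. The map $\pi$ is injective because $K_0\cap K_1=\emptyset$, and it clearly intertwines the shift with $G$.

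Now apply Lemma~\ref{form} to tangent vectors. The cones $\{Q\ge0\}$ are strictly invariant under $DG$, and their vectors grow exponentially. The same holds for $\{Q\le0\}$ under $DG^{-1}$. By the cone criterion \cite[Section 6.4]{KH}, $\cC_G$ is hyperbolic. By Lemma~\ref{exist} and compactness, the solutions stay a positive distance from all endpoints. So an orbit that remains close to $\cC_G$ lies in a box, and $\cC_G$ is locally maximal.
\end{proof}

Since $p\in K_0\cap L_{00}$, we have $\pi(\dots000\dots)=p_0$. Thus $\pi(\dots00100\dots)$ is homoclinic to $p_0$, and it is transversal because it lies in a hyperbolic set. This proves part 1) of Main Theorem~\ref{M1}, for every $F\in\bF$.

\section{Hausdorff dimension of the horseshoe}

\begin{lemma}
$\dim_H(\cC_G)\le0.766$.
\end{lemma}

\begin{proof}
Let $d=0.383$ and $t_{ij}=\Theta_{ij}^{-d}$. Then $t_{00}<0.507$, $t_{11}<0.355$, and
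\[
t_{01}t_{10}<0.317<(1-0.507)(1-0.355).
\]
So the matrix $(t_{ij})$ has spectral radius less than $1$, and $\sum_w\Theta(w)^{-d}$, taken over all finite words, converges.

Given $R>1$, cut the future and the past of each $\omega$ at the first place where $\Theta\ge R$. The resulting words have $\Theta(w)<15R$, so there are at most $CR^d$ of them. By \eqref{holder}, $\cC_G$ is covered by $CR^{2d}$ sets of diameter at most $C/R$.
\end{proof}

\begin{lemma}
$\dim_H(\cC_G)\ge\log4/\log125>0.28$.
\end{lemma}

\begin{proof}
For any two orbits of $\cC_G$, \eqref{av} gives $0.955\le\alpha_n\le1.045$ and $|\beta_n|\le4.22$. By \eqref{jac}, $|\xi_{n\pm1}|\le4.5|\xi_n|+1.1|\xi_{n\mp1}|$, and hence
\[
|\xi_n|\le C\,5^{|n|}\,|\pi(\omega)-\pi(\omega')| .
\]
If $\omega_k\ne\omega_k'$, then $|\xi_{3k}|\ge0.83$. So all points of a subset of $\cC_G$ of diameter less than $125^{-n}/C$ have the same symbols on $[-n,n]$. Such a set has mass at most $4^{-n}$ for the image of the $(\frac12,\frac12)$ Bernoulli measure. The mass distribution principle gives the claim.
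\end{proof}

Together with Theorem~\ref{horse}, the two lemmas prove Main Theorem~\ref{M2}.

\section{A bi-infinite heteroclinic tangle for $F_*$}

In this section $F=F_*$ and $s=s^*$. Since $\Lambda$ conjugates $F$ to $F^2$, we have $W^u(z_1)=\Lambda W^u(p_0)$. We therefore look for a point $w\in W^u(p_0)$ with $\Lambda w\in W^s(p_0)$.

The unknowns are $(x_n)_{n\le2}$ and $(y_n)_{n\ge1}$, and we set $y_0=\lambda x_2$. We impose \eqref{rec} at the sites $x_n$, $n\le1$, and $y_n$, $n\ge1$. At the site $x_2$ we impose
\begin{equation}\label{glue}
g:=\mu s(x_1,x_2)+s(y_1,y_0)=0 .
\end{equation}
For $w=(x_2,s(x_1,x_2))$, equation \eqref{glue} says that $\Lambda w=(y_0,-s(y_1,y_0))$. So $(x_n)$ describes the past of $w$, and $(y_n)$ the future of $\Lambda w$. The box is
\begin{gather*}
x_0\in[-0.62,-0.2],\qquad x_1\in[0.5,1.07],\qquad x_2\in[0.4,1.5],\\
x_{-1},y_1\in[0.75,1.07],\qquad x_{-2},y_2\in[0.12,0.63],\qquad x_{-n},y_n\in[0.31,0.83]\quad(n\ge3).
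\end{gather*}
In it $y_0\in[-0.38,-0.09]$. All adjacent pairs lie in $\Omega_2$, so Lemma~\ref{rule} applies with $\epsilon=0.027$.

\begin{lemma}\label{het}
This system has a solution in the box, and no coordinate of such a solution is an endpoint. For each solution, $w\in W^u(p_0)$ and $\Lambda w\in W^s(p_0)$.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|r|l}
 & $(a,b,c)$ & $\Phi(a,b,c)$ & conclusion\\ \hline
1 & $(0.83,\ 0.31,\ 0.83)$ & $-0.0415$ & $x_{-n},y_n>0.31$ for $n\ge3$\\
2 & $(0.12,\ 0.83,\ 0.31)$ & $0.0350$ & $x_{-n},y_n<0.83$ for $n\ge3$\\
3 & $(1.07,\ 0.12,\ 0.83)$ & $-0.0275$ & $x_{-2},y_2>0.12$\\
4 & $(0.75,\ 0.63,\ 0.31)$ & $0.0404$ & $x_{-2},y_2<0.63$\\
5 & $(-0.09,\ 0.75,\ 0.63)$ & $-0.1274$ & $x_{-1},y_1>0.75$\\
6 & $(-0.62,\ 1.07,\ 0.12)$ & $0.0396$ & $x_{-1},y_1,x_1<1.07$\\
7 & $(-0.2,\ 0.5,\ 1.5)$ & $-0.0773$ & $x_1>0.5$\\ \hline
8 & $(-0.2,\ 0.97,\ 0.12)$ & $0.0478$ & if $x_0=-0.2$, then $x_{-1},x_1<0.97$\\
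9 & $(0.97,\ -0.2,\ 0.97)$ & $-0.0660$ & hence $x_0<-0.2$\\ \hline
10 & $(-0.62,\ 0.93,\ 0.63)$ & $-0.0375$ & if $x_0=-0.62$, then $x_{-1}>0.93$\\
11 & $(-0.62,\ 0.68,\ 1.5)$ & $-0.0514$ & if $x_0=-0.62$, then $x_1>0.68$\\
12 & $(0.93,\ -0.62,\ 0.68)$ & $0.0506$ & hence $x_0>-0.62$\\ \hline
13 & $(-0.37,\ 0.86,\ 0.63)$ & $-0.0408$ & if $y_0\le-0.37$, then $y_1>0.86$
\end{tabular}
\caption{Values of \eqref{Phi} for the heteroclinic orbit. All exceed $0.027$ in modulus.}\label{T2}
\end{table}

\begin{proof}
Apply Lemma~\ref{box} with the function $g$ at the site $x_2$, and with the functions of Lemma~\ref{rule} at the other sites. Rows 1--12 of Table~\ref{T2} exclude all endpoints except those for $x_2$. Replacing $s$ by $P$ changes $g$ by less than $0.0144$, and $P$ increases in its first argument.

If $x_2=0.4$, then $y_0\ge-0.2$, so $y_1<0.97$ by row 8. Hence
\[
g\le\mu P(1.07,0.4)+P(0.97,0.4\lambda)+0.0144<0.018-0.040+0.0144<0 .
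\]
This forces $x_2=1.5$, a contradiction. If $x_2=1.5$, then $y_1>0.86$ by row 13. Hence
\[
g\ge\mu P(0.5,1.5)+P(0.86,1.5\lambda)-0.0144>0.113-0.090-0.0144>0 .
\]
This forces $x_2=0.4$, again a contradiction. The last assertion follows from Lemma~\ref{fix}.
\end{proof}

\begin{lemma}\label{trans}
$W^u(z_1)$ and $W^s(z_0)$ have a point of transversal intersection.
\end{lemma}

\begin{proof}
By Moser's theorem \cite{Mos}, an analytic area-preserving map has the form
\[
(X,Y)\mapsto(\nu(I)X,\ Y/\nu(I)),\qquad I=XY,
\]
in suitable analytic coordinates near a hyperbolic fixed point. At $p_0$ we may take a small square chart on which $\nu<-1$. Then $W^u_\loc=\{Y=0\}$ and $W^s_\loc=\{X=0\}$.

\emph{Step 1: a contact of finite order.}
By Lemma~\ref{fix} there is an $N$ such that $F^{-N}w\in W^u_\loc$ and $F^N\Lambda w\in W^s_\loc$ for all solutions in Lemma~\ref{het}. The points $F^{-N}w$ form a nonempty compact subset of the open arc $W^u_\loc$. Choose a solution for which this point is extreme, and let $\gamma$ be the image under $F^N\Lambda F^N$ of a short arc of $W^u_\loc$ around it.

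The analytic arc $\gamma$ meets $W^s_\loc$ at a point other than $p_0$. It is not contained in $W^s_\loc$. Otherwise all nearby points of $W^u_\loc$ would give solutions in the box, because no coordinate is an endpoint, and this contradicts extremality. So $I$ has a zero of finite order on $\gamma$. One side of $\gamma$ is therefore a graph $Y=U(I)$ over a one-sided neighbourhood of $I=0$, with $U(0)\ne0$ and $IU'(I)\to0$ as $I\to0$.

\emph{Step 2: a transversal crossing.}
By part 1) of Main Theorem~\ref{M1}, some arc of $W^s(p_0)$ crosses $W^u_\loc\setminus\{p_0\}$ transversally. It is an analytic graph $X=V(I)$ near $I=0$, with $V(0)\ne0$. Since $F$ preserves $I$, the curve $F^n(\gamma)$ meets this arc where
\[
I\,\nu(I)^n=U(I)V(I).
\]
For large $n$ of the appropriate parity, the intermediate value theorem gives a root $I_n\neq0$, exponentially small in $n$. The intermediate iterates stay in the chart, because $|X|$ increases and $|Y|$ decreases along them. At $I_n$, the logarithmic derivative of the quotient of the two sides, multiplied by $I$, is
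\[
1+nI\nu'/\nu-IU'/U-IV'/V,
\]
and this tends to $1$. So $F^n(\gamma)$ crosses $W^s(p_0)$ transversally for some $n$. Pulling back by $F^{N+n}$ gives a transversal intersection of $\Lambda W^u(p_0)$ with $W^s(p_0)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M1}, parts 2)--4)]
Lemma~\ref{trans} gives a transversal heteroclinic orbit of $F^2$ from $z_1$ to $z_0$. The involution $T$ fixes both points and gives one from $z_0$ to $z_1$. Now apply $\Lambda^k$ to these orbits. By \eqref{ren}, $\Lambda^kF^2\Lambda^{-k}=F^{2^{k+1}}$ for $k\ge0$, while for $k<0$ the map $F$ is the $2^{-k-1}$-th iterate of $\Lambda^kF^2\Lambda^{-k}$. This proves part 2).

Let $H=F^{2^M}$. The fixed points $z_{-N},\dots,z_M$ of $H$, together with one transversal heteroclinic orbit for each ordered pair of adjacent points, form a compact hyperbolic set. For large $m$ and each pair with $|j-k|\le1$, fix an $H$-orbit segment of length $m$ in this set that starts very near $z_j$ and ends very near $z_k$. Each sequence of the Markov chain determines a pseudo-orbit, by concatenation of these segments. By the shadowing lemma \cite[Section 18.1]{KH}, it is followed closely by a unique orbit, which depends continuously on the sequence. At time $lm$ that orbit lies in the set $U_k$ named by the $l$-th symbol. This proves part 3), with $n=2^Mm$.

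Finally, $|z_k|=|\lambda|^kp$. Choose $N$, $M$ and the neighbourhoods so that $U_{-N}$ lies outside the closed disk of radius $R$, and $U_M$ lies in $\cD$ and in the open disk of radius $\varepsilon$. A point of $\cZ\cap U_M$ whose itinerary runs back and forth between $M$ and $-N$ proves part 4).
\end{proof}

\section{Concluding remarks}

Sections 6 and 7 use nothing about $F$ except Lemma~\ref{model}. Main Theorem~\ref{M2} therefore holds for every smooth generating function with symmetric $s_1$ that satisfies those inequalities. This class is much larger than $\bF$.

Both dimension bounds have room for improvement. The lower one uses only a Lipschitz constant. The upper one uses only three expansion rates, which boxes depending on longer words would sharpen.

\end{document}
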